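\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\Rfree}{R_{\mathrm{free}}}
\newcommand{\Moff}{M^{\mathrm{OFF}}}
\newcommand{\symdiff}{\mathbin{\triangle}}

\numberwithin{equation}{section}
\setlist{itemsep=3pt,topsep=5pt}

\title{A Short Proof That Virtual Robust Matching Is\\
$O(\log m)$-Competitive for Bipartite Matching with Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Minimum cost Bipartite Perfect Matching with Delays (MBPMD) problem
asks an online algorithm to pair $m$ requests with $m$ servers that appear
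over time in a metric space, paying for both distance and waiting. Kuo
recently proved that the deterministic Virtual Robust Matching (VRM)
algorithm is $O(\log m)$-competitive in every metric space. That proof
charges waiting time to the edges of an optimal matching by two different
rules and analyzes each rule separately.

We replace the charging scheme by one inequality: at every moment, the
number of waiting requests is at most an explicit function of the input.
The inequality follows from a short counting argument, and a single
integration gives Kuo's theorem with a slightly smaller constant. The same
inequality holds in the non-bipartite problem, where it improves the ratio
of non-bipartite VRM with $\gamma=2$ from $28+24\ln m$ to $24+24\ln m$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Think of a delivery service that assigns orders to couriers. If the only
idle courier is across town, it may pay to hold an order until a nearer
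one turns up. The service then saves travel but keeps people waiting, and
it must choose without knowing who will turn up.

The Minimum cost Bipartite Perfect Matching with Delays (MBPMD)
problem~\cite{ack,ashlagi} models this choice. There are $m$ requests and
$m$ servers, each with a location and an arrival time. They must be paired
irrevocably, and the cost is the sum of all pair distances and all waiting
times. The version in which all items are of one kind, called the MPMD
problem, was introduced by Emek, Kutten, and Wattenhofer~\cite{ekw}. An
algorithm is $c$-competitive if its cost $\ALG$ never exceeds $c$ times
the offline optimum $\OPT$.

On an $n$-point metric space given in advance, randomized algorithms
achieve the ratio $O(\log n)$ for the MBPMD problem, and none can beat
$\Omega(\sqrt{\log n/\log\log n})$~\cite{ack,ashlagi}. Deterministic
algorithms for unknown metric spaces long had only polynomial guarantees:
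$O(m)$ by Bienkowski, Kraska, Liu, and Schmidt~\cite{bkls}, and
$O(m^{0.59})$ by Azar and Jacob-Fanani~\cite{ajf}. For the MPMD problem,
Dufay and Wattenhofer reached $O(\log^5 m)$~\cite{dw}, and Ahmadian,
Chawla, Kumar, Purohit, and Zhang reached $O(\log m)$~\cite{ackpz}.
Neither result covers the bipartite case.

Kuo introduced the Virtual Robust Matching (VRM) algorithm for the MBPMD
problem on a line~\cite{kuo-line}, and recently showed that it is
$O(\log m)$-competitive in every metric space~\cite{kuo}. We know of no
other proof of this theorem.

\subsection{Our Contribution and Techniques}
\label{sec:contribution}

We give a simpler proof, which establishes the following form of the
theorem.

\begin{theorem}
\label{thm:main}
Let $\gamma>1$. VRM with parameter $\gamma$ is a deterministic online
algorithm for the MBPMD problem that uses no advance knowledge of the
metric space or of $m$. In every metric space and on every input,
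\[
  \ALG\le\left(2+\frac{2\gamma}{\gamma-1}\right)(\gamma+1)(1+\ln m)\,\OPT.
\]
For $\gamma=2$, the ratio is $18+18\ln m$.
\end{theorem}

The bound in~\cite[Theorem~1.1]{kuo} has $1+(\gamma+1)(1+\ln m)$ in place
of $(\gamma+1)(1+\ln m)$, so it follows for every $\gamma$ and $m$.

\paragraph{The earlier analysis.}
The cost of VRM is within a constant factor of the total waiting time of
the requests, so the task is to bound that time. Kuo follows an
alternating path from each waiting request and charges its waiting cost
to the optimal edges on the path. One rule applies when the server at the
end of the path is still to come, and another when it is present. The two
kinds of charge are kept in separate accounts. For the second kind, the
charge rate of each edge is tracked over time, bounded, and integrated.

\paragraph{The new analysis.}
We count the waiting requests instead. Every request, matched or not,
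receives a weight that is fixed by the input. The weight stays at $1$ for
a while after the request arrives, then decays like the reciprocal of its
age, and finally drops to $0$. Lemma~\ref{lem:count} says that the number
of waiting requests never exceeds the total weight. The reason is that
the waiting requests start disjoint alternating paths, and VRM does not
let a request wait on a path of weight less than $1$.

The point of the weights is that their initial flat part also takes care
of future servers. A request on the path that has weight $1$ settles the
claim by itself. If there is no such request, then the whole path has
already arrived. Thus no second account is needed. Moreover, the weights
do not depend on the state of the algorithm, so we may shift them all to
start at time zero and add them before integrating. This leaves the
single integral $\int_0^L\min\{m,L/y\}\,dy$, where
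$L\le(\gamma+1)\OPT$. The complete analysis is Section~\ref{sec:analysis},
and it invokes no outside result.

\paragraph{What is borrowed.}
Lemma~\ref{lem:cost} is the known reduction to waiting
time~\cite{rm,kuo-line,kuo}. Following alternating paths against an
optimal matching comes from~\cite{nr,kuo-line,kuo}. The age estimate in
Eq.~\eqref{eq:age} is that of~\cite[Lemma~4.4]{kuo}, and our weight
function has the shape of the upper bound on the second charge rate in
the proof of~\cite[Lemma~4.5]{kuo}. What is new is to start from this
function and show that it alone bounds the number of all waiting
requests. Counting disjoint augmenting paths goes back to Hopcroft and
Karp~\cite{hk}. An integration over age scales, applied to a dual
solution, also produces the logarithm in~\cite{ackpz}.

\paragraph{Extension to the MPMD problem.}
Kuo remarks that the constant of Theorem~\ref{thm:main} can also be
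obtained from virtual servers and an additional lemma
of~\cite{kuo-line}, but that this route is more involved and does not
extend to the MPMD problem~\cite[AI Usage and Methodology]{kuo}. Our proof
needs neither tool, and Section~\ref{sec:nonbipartite} carries it over to
the MPMD problem in a few lines.

\subsection{Other Related Work}

\paragraph{Matching without delays.}
VRM adapts the Robust Matching algorithm of Raghvendra~\cite{rm}, which
serves each request on arrival. The analyses of that algorithm by Nayyar
and Raghvendra~\cite{nr} and, on a line, by Raghvendra~\cite{rm-line}
depend on the geometry of the space.

\paragraph{Other delay costs.}
We treat linear delays only. For concave delays see~\cite{arv,ackpz}, for
convex and size-based delays see~\cite{gsu}, and for delay functions that
differ between requests see~\cite{aglsu}.

\section{Preliminaries}
\label{sec:model}

\subsection{Problem Definition}

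An input consists of a set $R$ of $m$ requests and a set $S$ of $m$
servers, together called \emph{items}. Item $v$ appears at time $a_v\ge0$
at a point $x_v$ of a metric space $(X,d)$. At that time its type and its
distances to the items seen so far are revealed. We write
$\age(v,t)=t-a_v$, which is negative before $v$ arrives. A solution
pairs every request with a distinct server. The pair $uv$ may be formed at
any time $t\ge\max\{a_u,a_v\}$, is never undone, and costs
\[
  c(u,v,t)=d(x_u,x_v)+\age(u,t)+\age(v,t).
\]
The cost of a solution is the sum of the costs of its pairs.

\subsection{Matchings and Augmenting Paths}

A matching $M$ \emph{saturates} the endpoints of its edges. An
\emph{$M$-augmenting path} is a simple path that joins two unsaturated
items and whose edges lie alternately outside and inside $M$. If $P$ is
such a path, then the symmetric difference $M\symdiff P$ is a matching.
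It saturates the two ends of $P$ and everything that $M$ saturates.

\subsection{The Time-Augmented Distance}

Following~\cite{bks,ajf}, let $D(u,v)=d(x_u,x_v)+|a_u-a_v|$, and let
$D(F)$ be the sum of $D$ over an edge set $F$. The function $D$ obeys the
triangle inequality. A pair formed at time $t$ costs
$D(u,v)+2\min\{\age(u,t),\age(v,t)\}$, so for either endpoint $u$,
\begin{equation}
  D(u,v)\le c(u,v,t)\le D(u,v)+2\age(u,t).
  \label{eq:pair}
\end{equation}

\section{The VRM Algorithm}
\label{sec:algorithm}

We use VRM exactly as it is specified in~\cite[Section~3]{kuo}. Besides
its output, it keeps an auxiliary matching $\Moff$, which starts empty. An
item is \emph{free} if it has arrived and $\Moff$ does not saturate it.
For an $\Moff$-augmenting path $P$, put
\[
  D^+(P)=D(P\setminus\Moff),\qquad D^-(P)=D(P\cap\Moff),\qquad
  \varphi(P)=\gamma D^+(P)-D^-(P).
\]
The number $\varphi(P)$ is the \emph{$\gamma$-net-cost} of $P$. For a free
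request $r$, let $P_r$ minimize $\varphi$ over the finitely many
$\Moff$-augmenting paths from $r$ to a free server, if there are any. The
request is \emph{ready} at time $t$ if $P_r$ exists and
\begin{equation}
  \varphi(P_r)\le\gamma\age(r,t).
  \label{eq:ready}
\end{equation}
The algorithm has one rule.
\begin{quote}
Whenever a free request $r$ is ready, output the pair formed by $r$ and
the other end of $P_r$, and replace $\Moff$ by $\Moff\symdiff P_r$.
\end{quote}
Ties are resolved by any fixed rule. VRM looks only at items that have
arrived, so it is online and needs neither $X$ nor $m$.
Appendix~\ref{app:paths} shows that $P_r$ can be found by a shortest path
computation, but the analysis does not use this.

The output and $\Moff$ saturate the same items at all times, so every
output pair is legal. Once all items have arrived, free requests and free
servers are equally numerous, and any edge between them is an augmenting
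path. Hence some free request becomes ready in finite time, and VRM ends
with a perfect matching.

The state \emph{at time $t$} means the state after all arrivals and
augmentations of time $t$. Let $\Rfree(t)$ be the set of free requests in
this state. None of them is ready. Since $\gamma>1$, every
$\Moff$-augmenting path $P$ from $r\in\Rfree(t)$ to a free server
therefore has $\varphi(P)\ge\age(r,t)$, that is,
\begin{equation}
  \age(r,t)+D^-(P)\le\gamma D^+(P).
  \label{eq:waiting}
\end{equation}

\section{Analysis}
\label{sec:analysis}

Let $W_R=\int_0^\infty|\Rfree(t)|\,dt$ be the total time that requests
wait under VRM. We first bound $\ALG$ by $W_R$ and then bound the
integrand.

\subsection{Bounding the Total Cost by the Waiting Time}

\begin{lemma}
\label{lem:cost}
$\ALG\le\bigl(2+\frac{2\gamma}{\gamma-1}\bigr)W_R$.
\end{lemma}
\begin{proof}
Let $A^+$ and $A^-$ be the sums of $D^+(P_r)$ and $D^-(P_r)$ over all
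augmentations. An edge must enter $\Moff$ before it can leave, so
$A^-\le A^+$. Each request starts one augmentation, at the end of its
wait. Adding up Eq.~\eqref{eq:ready} thus gives
\begin{equation}
  (\gamma-1)A^+\le\gamma A^+-A^-\le\gamma W_R.
  \label{eq:added}
\end{equation}
By Eq.~\eqref{eq:pair} and the triangle inequality, the pair of $r$ costs
at most $D(P_r)$ plus twice the wait of $r$. Hence
$\ALG\le A^++A^-+2W_R\le2A^++2W_R$, and Eq.~\eqref{eq:added} finishes the
proof.
\end{proof}

\subsection{Bounding the Number of Free Requests}
\label{sec:count}

Let $M^*$ be the matching of an optimal solution, and let $p^*$ be the
partner of request $p$ in $M^*$. By Eq.~\eqref{eq:pair}, $D(M^*)\le\OPT$.
Define
\begin{equation}
  L=(\gamma+1)D(M^*),\qquad b_p=(\gamma+1)D(p,p^*),\qquad
  g_p(y)=
  \begin{cases}
    1,&0\le y\le b_p,\\
    b_p/y,&b_p<y\le L,\\
    0,&\text{otherwise}.
  \end{cases}
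  \label{eq:weights}
\end{equation}
We think of $g_p(y)$ as the weight of $p$ at age $y$.

\begin{lemma}
\label{lem:count}
At every time $t$, we have $|\Rfree(t)|\le\sum_{p\in R}g_p(t-a_p)$.
\end{lemma}
\begin{proof}
Write $y_p=t-a_p$, and let $r\in\Rfree(t)$. In $\Moff\symdiff M^*$, the
items saturated by $\Moff$ have degree $0$ or $2$, and all other items
have degree $1$. So the component of $r$ is an $\Moff$-augmenting path
\[
  P=p_1\,p_1^*\,p_2\,p_2^*\cdots p_k\,p_k^*,\qquad p_1=r.
\]
Let $F_r=\{p_1,\dots,p_k\}$. All members of $F_r$ other than $r$ are
saturated by $\Moff$. Hence they have arrived, and the sets $F_r$ of
different free requests are disjoint. It is therefore enough to prove
that $\sum_{p\in F_r}g_p(y_p)\ge1$.

We may assume that $y_p>b_p$ for all $p\in F_r$, as otherwise one term is
already $1$. Then $a_{p^*}\le a_p+b_p<t$ for all $p\in F_r$. In particular
$p_k^*$ has arrived and is free, so Eq.~\eqref{eq:waiting} applies to $P$.
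Put $B=\sum_{p\in F_r}b_p=(\gamma+1)D^+(P)$, and note that $B\le L$.
Arrival times on $P$ differ by at most $D(P)$, so every $p\in F_r$
satisfies
\begin{equation}
  y_p\le y_r+D^-(P)+D^+(P)\le(\gamma+1)D^+(P)=B.
  \label{eq:age}
\end{equation}
Thus $g_p(y_p)=b_p/y_p\ge b_p/B$, and these lower bounds add up to $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For $0<y\le L$, we have $g_p(y)\le1$ and $g_p(y)\le b_p/y$, and the $m$
numbers $b_p$ add up to $L$. Integrating Lemma~\ref{lem:count}, with the
substitution $y=t-a_p$ in the term of $p$, gives
\begin{equation}
  W_R\le\int_0^L\sum_{p\in R}g_p(y)\,dy
     \le\int_0^L\min\Bigl\{m,\frac Ly\Bigr\}\,dy
     =L(1+\ln m).
  \label{eq:integral}
\end{equation}
Since $L\le(\gamma+1)\OPT$, the theorem follows from
Lemma~\ref{lem:cost}.\qed

\section{Extension to Non-Bipartite Matching with Delays}
\label{sec:nonbipartite}

In the MPMD problem, $R$ consists of $2m$ requests, any two of which may
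be paired. \emph{Non-bipartite VRM}~\cite[Section~5]{kuo} is the algorithm
of Section~\ref{sec:algorithm} with ``a free server'' replaced by
``another free request''. It terminates because an even number of
requests is free after the last arrival, and Eq.~\eqref{eq:waiting} holds
as before. An implementation by minimum-weight perfect matchings is given
in~\cite[Section~5.2]{kuo}; we address only the competitive ratio. The
next theorem improves~\cite[Theorem~5.1]{kuo} by an additive constant.

\begin{theorem}
\label{thm:nonbipartite}
For every $\gamma>1$, in every metric space and on every input,
non-bipartite VRM satisfies
\[
  \ALG\le\frac{4\gamma(\gamma+1)}{\gamma-1}(1+\ln m)\,\OPT.
\]
For $\gamma=2$, the ratio is $24+24\ln m$.
\end{theorem}
\begin{proof}
Split the total waiting time as $W_R=W'+W''$, where $W'$ is the part of
the requests that start augmentations. The derivation of
Eq.~\eqref{eq:added} gives $(\gamma-1)A^+\le\gamma W'$. Applying
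Eq.~\eqref{eq:pair} at the other end of each pair, we get
$\ALG\le2A^++2W''\le\frac{2\gamma}{\gamma-1}W_R$.

Define $g_p$ for all $2m$ requests by Eq.~\eqref{eq:weights}. In the proof
of Lemma~\ref{lem:count}, only the disjointness of the sets $F_r$ needs
another look. Two free requests in one component are the two ends of its
path. Their sets are then $\{p_1,\dots,p_k\}$ and
$\{p_1^*,\dots,p_k^*\}$, which are disjoint. So the lemma holds unchanged.
There are now $2m$ numbers $b_p$ with sum $2L$, so the computation in
Eq.~\eqref{eq:integral} gives $W_R\le2L(1+\ln m)$. Combining the two
bounds proves the theorem.
\end{proof}

\section{Concluding Remarks}

Lemma~\ref{lem:count} uses the algorithm only through
Eq.~\eqref{eq:waiting}, which is weaker than what VRM guarantees. That
inequality still holds if the readiness condition is changed to
$\varphi(P_r)\le\age(r,t)$, and this change removes the factor $\gamma$
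from the right side of Eq.~\eqref{eq:added}. For $\gamma=2$, the modified
algorithm then has $\ALG\le4W_R$ in the bipartite problem and
$\ALG\le2W_R$ in the non-bipartite one. It is therefore
$(12+12\ln m)$-competitive for both.

Our argument leaves the order of the bound unchanged. We do not know
whether any algorithm for the MBPMD problem is $o(\log m)$-competitive in
general metric spaces.

\section*{AI Usage and Methodology}

This paper was written by an AI model, starting from~\cite{kuo}. Its
proofs have not been refereed or machine-checked. Kuo attributes the
original analysis to GPT-6 Astra, and the observation that the charge
rate can be capped at $1$ to Claude Opus~5.5. The flat part of our weight
function builds on that observation.

\appendix
\section{Computing the Augmenting Paths}
\label{app:paths}

This appendix is not needed for Theorem~\ref{thm:main}. In the bipartite
problem, let $H$ be the following directed graph on the arrived items. An
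edge $rs\notin\Moff$ becomes an arc from $r$ to $s$ of weight
$\gamma D(r,s)$, and an edge $rs\in\Moff$ becomes an arc from $s$ to $r$
of weight $-D(r,s)$. Then $P_r$ is a lightest simple path in $H$ from $r$
to a free server. By the next lemma, the Bellman--Ford algorithm finds it.
The lemma is~\cite[Lemma~3.1]{kuo}, where it is proved by constructing and
updating dual variables. The usual argument for successive shortest
paths~\cite{ek} suffices.

\begin{lemma}
The graph $H$ never contains a cycle of negative weight.
\end{lemma}
\begin{proof}
We induct on arrivals and augmentations. A new item has only outgoing or
only incoming arcs, so it lies on no cycle. Just before an augmentation
along $P_r$, every vertex can reach a free server. Let $\ell(v)$ be the
distance from $v$ to the set of free servers, which is finite by
induction. The arc weights satisfy $w(u,v)\ge\ell(u)-\ell(v)$, with
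equality along $P_r$.

The augmentation reverses the arcs of $P_r$ and leaves the others alone.
The old and new weights of a reversed arc add up to
$(\gamma-1)D(u,v)\ge0$, so the new arc from $v$ to $u$ has weight at least
$-w(u,v)=\ell(v)-\ell(u)$. Hence the same function $\ell$ satisfies the
inequality on every arc of the new graph. Summing it around a cycle shows
that the cycle has nonnegative weight.
\end{proof}

\end{document}
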